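\documentclass[english]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Sq}{{\mathfrak S}_q}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\DA}{{\rm DA}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Poisson boundary of the discrete affine group\\ without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Brieussel, Tanaka and Zheng identifying the Poisson boundary of the discrete affine group of a regular tree with a space of configurations. We compute the limit of a bounded harmonic function along the random walk by evaluating it at truncations of the final configuration. The argument relies on martingale convergence and the Markov property, and uses no entropy.
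\end{abstract}

\section{Introduction}

An automorphism of the $(q+1)$-regular tree $\T$ fixing a given end is described by two data: an integer, which tells how it shifts the generations, and a portrait $\T\to\Sq$, which tells how it permutes the children of each vertex. These automorphisms form the affine group $\Aff(\T)$, whose random walks were studied by Cartwright, Kaimanovich and Woess \cite{CKW}. Those with finitely supported portrait form the {\it discrete affine group} $\DA(\T)$, introduced by Brieussel, Tanaka and Zheng \cite{BTZ}.

Along a finitely supported non-degenerate random walk on $\DA(\T)$, the portraits converge to a final configuration $\gamma_\infty:\T\to\Sq$. The main result of \cite{BTZ} is that this configuration accounts for all bounded harmonic functions.

\begin{theorem}[Brieussel, Tanaka and Zheng]\label{main}
Let $\mu$ be a finitely supported probability measure whose support generates $\DA(\T)$ as a semigroup. Then the space $\Sq^\T$, equipped with the harmonic measures given by the final configuration, is the Poisson boundary of $(\DA(\T),\mu)$.
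\end{theorem}

Statements of this type go back to the work of Kaimanovich and Vershik on lamplighter groups \cite{KV}. They are usually proved by means of Kaimanovich's conditional entropy criterion \cite{Khyp}. This is the case for the results of Lyons and Peres \cite{LP} and of Frisch and Silva \cite{FS} on wreath products, and for those of Silva on lampshuffler groups \cite{Sil}.

The proof of Theorem \ref{main} in \cite[Section 4]{BTZ}, the only one we know of, follows the same route. It obtains transience on a Schreier graph by comparison of networks, and deduces a uniform bound on the probability that the inverted orbit never returns to a subtree. It then shows, for aperiodic measures, that the limiting end of the inverted orbit can be read from the support of $\gamma_\infty$. These facts serve to build small sets which catch the walk, as required by the enhanced entropy criterion of Lyons and Peres \cite[Corollary 2.3]{LP}.

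The purpose of this note is to give a direct proof. We exhaust the tree by sets $U_\ell$, and cut $\gamma_\infty$ down to a group element $\pi_\ell(\gamma_\infty)$ with portrait supported in $U_\ell$. The key point is that truncation commutes with the group action (Lemma \ref{commute}). At a suitable stopping time $\tau$ of the walk $w_n$, this gives the exact identity
\[
\pi_\ell(\gamma_\infty)=w_\tau\,\pi_j(\gamma'_\infty),
\]
where $j$ is bounded and $\gamma'_\infty$ is a copy of $\gamma_\infty$ independent of $w_\tau$. The last factor is thus tight as $\ell\to\infty$, and in the limit a bounded harmonic function $h$ does not see it. Hence $\lim_n h(w_n)=\lim_\ell h(\pi_\ell(\gamma_\infty))$ is a function of $\gamma_\infty$, which is the theorem.

No boundary criterion, no-return estimate, limiting end or aperiodicity is needed. Transience, which is used to construct $\gamma_\infty$, comes from a one-line computation with the Green function (Lemma \ref{transience}). Apart from the definition of the group, we use nothing from \cite{BTZ} or \cite{CKW}, and we quote only textbook facts on martingales and Markov chains.

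Several of the ideas are borrowed. The closest precedent is the treatment of lamplighter walks on trees in \cite[Theorem 3.2]{LP}, where the final configuration is restricted to a cone and compared with the walk near an exit time; the sets used in \cite{BTZ} are modelled on it. That a fixed right multiplication does not affect the limit of $h(w_n)$ is classical. It appears in martingale proofs of the Choquet--Deny theorem and in the work of Raugi and Guivarc'h \cite{Rau}, \cite{GR}; see \cite{Gou} for a recent argument of this kind. What we add is the identity above, which lets this elementary fact replace the entropy criterion, and the short proof of transience.

The note is organized as follows. In Section \ref{dag}, we define the group and the truncations. In Section \ref{PB}, we construct the final configuration and prove Theorem \ref{main}.

\section{The discrete affine group}\label{dag}

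\subsection{Generalities}
We keep the conventions of \cite{BTZ}. Fix $q\ge2$. A vertex $v$ of $\T$ of {\it level} $\beta(v)\in\Z$ is a sequence $(v_k)_{k\le\beta(v)}$ in $\{0,\dots,q-1\}$ with finitely many non-zero entries. It is joined by an edge to each of its $q$ {\it children} $vi$, obtained by appending a letter $i$. For $\ell\in\Z$, let $\omega(\ell)$ be the zero sequence of level $-\ell$, and put $o=\omega(0)$. We write $d$ for the graph distance and $B(v,r)$ for closed balls.

The group $\Aff(\T)$ consists of the automorphisms of $\T$ which send children to children. It acts on the right. The integer $\Phi(g)=\beta(v.g)-\beta(v)$ is the same for all $v$, and $\Phi$ is a homomorphism. The {\it portrait} of $g$ is the map $v\mapsto g[v]$ from $\T$ to the symmetric group $\Sq$ defined by
\begin{equation}\label{rule}
(vi).g=(v.g)(i.g[v]).
\end{equation}
Its support is $\supp g=\{v: g[v]\ne e\}$. Applying (\ref{rule}) twice gives
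\begin{equation}\label{portrait}
(gg')[v]=g[v]\,g'[v.g].
\end{equation}
The discrete affine group is $\Gamma=\DA(\T)=\{g\in\Aff(\T):\supp g\text{ is finite}\}$.

Any two ancestral lines merge, so $\omega(k).g=\omega(k-\Phi(g))$ for all large $k$. Starting from these vertices, (\ref{rule}) determines $g$ everywhere. In this way the elements $g$ of $\Gamma$ correspond bijectively to the pairs formed by a finitely supported portrait and an integer $\Phi(g)$.

The action of $\Gamma$ on $\T$ is transitive. Indeed, the elements with trivial portrait send $o$ to all the $\omega(\ell)$, including $o0$, and those with $\Phi=0$ and support in $\{o\}$ permute the children of $o$ transitively. So the orbit of $o$ contains the children of each of its points, hence every vertex.

A {\it configuration} is any map $\xi\in\Sq^\T$. Formula (\ref{portrait}) extends to a left action of $\Gamma$ on configurations, given by $(g\cdot\xi)[v]=g[v]\,\xi[v.g]$.

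\subsection{Truncation of configurations}
We use two increasing exhaustions $(U_\ell)_{\ell\in\Z}$ of the tree, each paired with a homomorphism $m:\Gamma\to\Z$.
\begin{itemize}
\item {\it Cones}: $U_\ell$ consists of $\omega(\ell)$ and all its descendants, and $m=\Phi$.
\item {\it Horoballs}: $U_\ell=\{v:\beta(v)\le\ell\}$, and $m=-\Phi$.
\end{itemize}
Both satisfy $B(o,r)\subset U_r$ for integers $r\ge0$, as well as the following.

\begin{fact}\label{shift}
If $\supp g\subset U_\ell$, then $U_\ell.g=U_{\ell-m(g)}$.
\end{fact}

\begin{proof}
For horoballs this is the definition of $\Phi$. For cones, we have $g[\omega(k)]=e$ and $\omega(k)0=\omega(k-1)$ for every $k>\ell$. By (\ref{rule}), the equality $\omega(k).g=\omega(k-m(g))$ therefore propagates from large $k$ down to $k=\ell$.
\end{proof}

Call a configuration $\xi$ {\it admissible} if its support meets each $U_\ell$ in a finite set. Its {\it truncation} $\pi_\ell(\xi)$ is the element of $\Gamma$ with $m(\pi_\ell(\xi))=\ell$ whose portrait equals $\xi$ on $U_\ell$ and is trivial elsewhere.

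\begin{lemma}\label{commute}
Let $\xi$ and $g\cdot\xi$ be admissible. If $\supp g\subset U_\ell$, then
\[
\pi_\ell(g\cdot\xi)=g\,\pi_j(\xi),\qquad\text{where } j=\ell-m(g).
\]
\end{lemma}

\begin{proof}
The homomorphism $m$ takes the value $\ell$ on both sides, so it suffices to compare portraits. By Fact \ref{shift}, $v\in U_\ell$ if and only if $v.g\in U_j$. Hence by (\ref{portrait}), the portrait of $g\,\pi_j(\xi)$ at $v$ is $g[v]\,\xi[v.g]$ if $v\in U_\ell$, and is $g[v]=e$ otherwise.
\end{proof}

\section{The Poisson boundary of the discrete affine group}\label{PB}

Let $\mu$ be as in Theorem \ref{main}. The random walk is $w_n=x_1\cdots x_n$, with $w_0=e$ and independent increments $x_i$ of law $\mu$.

\subsection{Poisson boundary}
We recall the standard framework, see \cite{KV} or \cite[Chapter 14]{LPbook}. Let $\Pr$ be the law of the walk on $\Gamma^\N$, and let $\Ic$ be the $\sigma$-field of events invariant under the time shift. A function $h:\Gamma\to\R$ is {\it harmonic} if $h(g)=\sum_s h(gs)\mu(s)$ for all $g$. If $h$ is also bounded, the martingale $h(w_n)$ converges almost surely to a limit $h_\infty$. Every bounded $\Ic$-measurable random variable is almost surely equal to such a limit.

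Let $b$ be a shift-invariant, $\Gamma$-equivariant measurable map from trajectories to a standard Borel $\Gamma$-space $X$. The {\it harmonic measures} are the law $\nu$ of $b$ and its translates $g\nu$. The space $(X,\nu)$ is the {\it Poisson boundary} when $b$ generates $\Ic$ modulo null sets. Thus what has to be shown is that each $h_\infty$ is almost surely a measurable function of $b$.

\subsection{Final configurations and main result}
From now on we use cones if $\E\,\Phi(x_1)\ge0$, and horoballs if $\E\,\Phi(x_1)<0$. In both cases $m(w_n)$ is a random walk on $\Z$ whose steps are bounded, not identically zero, and of non-negative mean. Therefore
\begin{equation}\label{unbounded}
\sup_n m(w_n)=+\infty\quad\text{almost surely.}
\end{equation}

Fix an integer $R\ge1$ such that $d(o,o.s)\le R$ and $\supp s\subset B(o,R)$ whenever $\mu(s)>0$. In particular $|m(x_n)|\le R$. Put
\[
z_n=o.w_n^{-1},\qquad B_n=B(o,R).w_n^{-1}=B(z_n,R).
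\]
Then $\beta(z_n)=-\Phi(w_n)$ and $z_{n+1}=(o.x_{n+1}^{-1}).w_n^{-1}\in B_n$. Moreover, (\ref{portrait}) shows that
\begin{equation}\label{local}
w_{n+1}[v]=w_n[v]\quad\text{for all } v\notin B_n.
\end{equation}

\begin{proposition}\label{stabilization}
Almost surely, each $U_\ell$ meets only finitely many of the balls $B_n$. Consequently, the portraits of $w_n$ converge pointwise to an admissible configuration $\gamma_\infty$.
\end{proposition}

The map $\gamma_\infty$ is shift-invariant because it is a limit, and equivariant by (\ref{portrait}). Theorem \ref{main} is contained in the following statement, which also gives a formula for the boundary values of a harmonic function.

\begin{theorem}\label{formula}
For every bounded harmonic function $h$,
\[
h\big(\pi_\ell(\gamma_\infty)\big)\longrightarrow h_\infty\quad\text{in } L^1(\Pr)\text{ as }\ell\to\infty.
\]
In particular, $\gamma_\infty$ generates $\Ic$ modulo null sets.
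\end{theorem}

\subsection{Proof of Proposition \ref{stabilization}}
For $u\in\T$, the sequence $u.w_n$ is a Markov chain on $\T$ started at $u$. It is irreducible, since $\Gamma$ is transitive and the support of $\mu$ generates $\Gamma$ as a semigroup.

\begin{lemma}\label{transience}
This Markov chain is transient.
\end{lemma}

\begin{proof}
For $0<\lambda<1$, set
\[
G(u,v)=\sum_{n\ge0}\lambda^n\,\Pr(u.w_n=v),\qquad F(u,v)=\E\,\lambda^{\inf\{n\ge0\,:\,u.w_n=v\}},
\]
with $\lambda^\infty=0$. The Markov property gives $G(u,v)=F(u,v)G(v,v)\le G(v,v)$. The walk with increments $x_i^{-1}$ has at time $n$ the law of $w_n^{-1}$, so its Green function is $(u,v)\mapsto G(v,u)$. The same inequality for that walk yields $G(u,v)\le G(u,u)$.

Let $a$ be a child of $o$. An element of $\Gamma$ fixes $o$ if and only if it sends one of the vertices $oi$ to $a$, and this $i$ is then unique. Hence
\[
G(o,o)=\sum_{i=0}^{q-1}G(oi,a)=G(a,a)\sum_{i=0}^{q-1}F(oi,a).
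\]
Since $G(a,a)\ge G(a,o)=F(a,o)G(o,o)$, we obtain $F(a,o)\sum_i F(oi,a)\le1$. If the irreducible chain were recurrent, every $F(u,v)$ would tend to $1$ as $\lambda\uparrow1$, and we would get $q\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stabilization}]
Fix $\ell$. For horoballs, $\beta(z_n)=m(w_n)\to+\infty$ by the law of large numbers, so $B_n$ is eventually disjoint from $U_\ell$.

Consider cones. As $z_n=v$ means $v.w_n=o$, Lemma \ref{transience} shows that $z_n$ visits each vertex finitely often. So $\omega(\ell)\notin B_n$ for large $n$. Every path leaving $U_\ell$ passes through $\omega(\ell)$, so such a ball $B_n$ lies either inside $U_\ell$ or outside it. Consecutive balls intersect, hence the same alternative holds for all large $n$. It is the second one, because $\beta\ge-\ell$ on $U_\ell$, while $\beta(z_n)=-m(w_n)$ is unbounded below by (\ref{unbounded}).

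By (\ref{local}), the restriction to $U_\ell$ of the portrait of $w_n$ is therefore eventually constant. Its final value has finite support, as each $w_n$ does.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{formula}}
For $\ell\ge R$, consider the stopping time
\[
\tau=\tau_\ell=\min\{n: m(w_n)>\ell-R\}.
\]
It is almost surely finite by (\ref{unbounded}). Since $|m(x_n)|\le R$, we have $\tau_\ell\to\infty$ as $\ell\to\infty$, and $j=\ell-m(w_\tau)$ belongs to $\{0,\dots,R-1\}$. By the strong Markov property, $w'_n=x_{\tau+1}\cdots x_{\tau+n}$ is a copy of the walk independent of $w_\tau$. Let $\gamma'_\infty$ be its final configuration.

\begin{lemma}\label{identity}
Almost surely, $\pi_\ell(\gamma_\infty)=w_\tau\,\pi_j(\gamma'_\infty)$.
\end{lemma}

\begin{proof}
We check by induction that $\supp w_n\subset U_\ell$ for $n\le\tau$, the case $n=0$ being clear. If this holds for some $n<\tau$, then Fact \ref{shift} gives
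\[
U_\ell.w_n=U_{\ell-m(w_n)}\supset U_R\supset B(o,R).
\]
So $B_n\subset U_\ell$, and $\supp w_{n+1}\subset U_\ell$ by (\ref{local}). Now $\gamma_\infty=w_\tau\cdot\gamma'_\infty$ by equivariance, and Lemma \ref{commute} applies with $g=w_\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{formula}]
Let $h$ be bounded and harmonic. For $s\in\Gamma$, put
\[
\varepsilon_\ell(s)=\E\,|h(w_\tau s)-h(w_\tau)|\le2\|h\|_\infty.
\]
Choose $k$ with $\Pr(w_k=s)>0$. As $w'_k$ is independent of $w_\tau$,
\[
\Pr(w_k=s)\,\varepsilon_\ell(s)\le\E\,|h(w_{\tau+k})-h(w_\tau)|.
\]
The right-hand side tends to $0$ as $\ell\to\infty$, because $h(w_n)$ is bounded and converges almost surely. So $\varepsilon_\ell(s)\to0$ for every $s$.

We now apply Lemma \ref{identity}, sum over the $R$ possible values of $j$, and use the independence of $\gamma'_\infty$ and $w_\tau$:
\begin{align*}
\E\,\big|h(\pi_\ell(\gamma_\infty))-h(w_\tau)\big|
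&\le\sum_{i=0}^{R-1}\E\,\big|h(w_\tau\pi_i(\gamma'_\infty))-h(w_\tau)\big|\\
&=\sum_{i=0}^{R-1}\sum_{s\in\Gamma}\Pr\big(\pi_i(\gamma_\infty)=s\big)\,\varepsilon_\ell(s).
\end{align*}
The weights do not depend on $\ell$ and have total mass $R$, so this tends to $0$ by dominated convergence. Since $h(w_\tau)\to h_\infty$ in $L^1$, we conclude that $h(\pi_\ell(\gamma_\infty))\to h_\infty$ in $L^1$. Being a limit of measurable functions of $\gamma_\infty$, the variable $h_\infty$ is almost surely equal to such a function. This proves both theorems.
\end{proof}

\begin{remark}
Transience can also be deduced from the theorem of Guivarc'h, Keane and Roynette on non-unimodular groups \cite{GKR}, as in \cite[Theorem 2]{CKW}. In the proof of Lemma \ref{transience}, non-unimodularity appears as the fact that the map from a vertex to its parent is equivariant and $q$-to-one. The computation with $F$ and $G$ is a form of Doeblin's ratio limit theorem \cite{Doe}, by which a recurrent chain preserving the counting measure spends asymptotically the same time at all vertices.
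\end{remark}

\begin{remark}
The argument applies to some measures of infinite entropy, for which the criterion of \cite{LP} is not available. Let $S=\{v:|\beta(v)|\le R\}$. Suppose that the support of $\mu$ generates $\Gamma$ as a semigroup, that $|\Phi(s)|\le R$ and $\supp s\subset S$ whenever $\mu(s)>0$, and that $\E\,\Phi(x_1)<0$. Use horoballs and replace $B(o,R)$ by $S$. Then $S\subset U_R$, and $B_n=S.w_n^{-1}$ consists of the vertices with level within $R$ of $m(w_n)$. So the proofs of Proposition \ref{stabilization} and Theorem \ref{formula} hold unchanged. As $S$ is infinite, such a measure can have infinite entropy.
\end{remark}

\end{document}
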